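\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\B}{\mathcal B}
\newcommand{\bb}{\mathfrak b}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathsf G}
\newcommand{\eps}{\varepsilon}

\title[Almost contact structures of least energy]{Almost contact metric structures of least energy on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, on every closed oriented Riemannian three-manifold, the energy of almost contact metric structures attains its infimum at a smooth structure. In particular, every such manifold carries a harmonic almost contact structure and a harmonic unit vector field. We also determine the infimum of the total bending on each spin$^c$ class: it is the total bending of a smooth harmonic structure plus $8\pi$ times the length of a system of closed geodesics. For a generic metric in any conformal class the geodesics are absent, so that every spin$^c$ class contains a smooth minimiser. Finally, we give examples which show the limits of these statements.
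\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a closed oriented Riemannian manifold of dimension $n$ and let $G$ be a closed connected subgroup of $SO(n)$. The $G$-structures compatible with the metric are the sections of a bundle with fibre $SO(n)/G$, and so they have an energy. Up to an additive constant, this energy is the \emph{total bending}, that is, half the squared $L^2$-norm of the intrinsic torsion. Its critical points are the \emph{harmonic $G$-structures} \cite{Wood,GM1}. The aim of the theory is to single out the best $G$-structure on a given Riemannian manifold, and its first problem is whether a best one exists.

The known answers concern special metrics. Brito \cite{Brito} proved that Hopf vector fields minimise the total bending on the round three-sphere. Bor, Hern\'andez-Lamoneda and Salvai \cite{BHLS} found almost Hermitian minimisers on conformally flat manifolds. Harmonic almost contact metric structures were introduced by Vergara-D\'iaz and Wood \cite{VW}. Gonz\'alez-D\'avila and Mart\'in Cabrera \cite{GM2} studied them through the intrinsic torsion and gave criteria for minimality on conformally flat and on Einstein manifolds. In all these results a Bochner formula recognises a structure which is already at hand. For a general metric, the harmonic flow is known to converge under smallness assumptions, and it may blow up \cite{FLMS,FL}. The direct method gives Sobolev minimisers, which may be singular \cite{He}.

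In dimension three, an almost contact metric structure amounts to a unit vector field, and the problem is the one posed by Wiegmink \cite{Wieg}. Locally one deals with maps from a three-dimensional domain into $S^2$. For these, Hardt and Lin \cite{HL} discovered that the infimum among smooth maps can exceed the infimum among Sobolev maps. A minimising sequence of smooth maps may concentrate along curves, and its limit is governed by the relaxed energy of Bethuel, Brezis and Coron \cite{BBC} and of Giaquinta, Modica and Sou\v{c}ek \cite{GMS1}. The regularity theorem of \cite{GMS1} allows a singular set of finite length. Singularities do occur if axial symmetry is imposed \cite{HLP}; see \cite{DWW} for recent work on that case. As far as we know, even the existence of one harmonic unit vector field on an arbitrary closed Riemannian three-manifold has not been established.

The purpose of this work is to solve the existence problem in dimension three. We prove that \emph{every closed oriented Riemannian three-manifold has a smooth almost contact metric structure of least energy} (Corollary \ref{cor:absolute}). Nothing is assumed on the metric or on the topology.

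This follows from a finer result. Each structure has a spin$^c$ class $c\in H^2(M;\mathbb Z)$, which refines the Euler class of its plane field. Let $\bb(c)$ be the infimum of the total bending on that class. In Theorem \ref{thm:class} we show that
\[
\bb(c)=\bb(c')+8\pi\,\ell(c-c'),
\]
where $c'$ is a class which contains a smooth minimiser and $\ell(c-c')$ is the length of a shortest cycle dual to $c-c'$. Next, in Theorem \ref{thm:generic}, we prove that \emph{for a generic metric in any conformal class, every spin$^c$ class contains a smooth minimiser}. Such a metric has infinitely many pairwise non-homotopic harmonic structures as soon as $b_1(M)>0$.

The proofs rest on Lemmas \ref{lem:crofton} and \ref{lem:sum}. The first one allows us to use, as competitors, spinor fields with values in a Hilbert space. The second one gives the energy of a weighted direct sum of two such fields, and it becomes linear when it is integrated over a parameter in the weight. Applied to a field and a small displacement of it, this yields an estimate for the angles between neighbouring flux lines (Proposition \ref{prop:key}). The estimate is just strong enough to keep flux lines from meeting.

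Several tools have precedents. Averaging over projections goes back to \cite{BCL,CG,HKL}; see \cite{GGZ} for complex projective targets. Targets of large dimension are used in \cite{KS}. The infinitesimal form of our competitor is a variation rotated by the complex structure of the target, as in \cite{Chen}. The treatment of flux lines is inspired by \cite{CDL}, and Lemma \ref{lem:insert} adapts the bubble insertions of \cite{BC,Riv}.

The last section contains examples. They show that the geodesic term can occur, and that our minimisers need not minimise among Sobolev fields. We do not prescribe the homotopy class inside a spin$^c$ class, and we do not treat boundary value problems or higher dimensions. For unit vector fields, existence fails on the round spheres of odd dimension at least five \cite{BBG}.

\section{Preliminaries}

From now on, $M$ is a closed, connected and oriented Riemannian three-manifold. An almost contact metric structure $(\varphi,\zeta,\eta)$ compatible with the metric and the orientation is determined by the unit vector field $\zeta$, since $\varphi$ is a quarter turn about $\zeta$. Its intrinsic torsion is $\xi_X=\nabla_X\eta\otimes\zeta-\eta\otimes\nabla_X\zeta$, and its total bending is
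\[
\B(\zeta)=\tfrac12\int_M\|\xi\|^2=\int_M|\nabla\zeta|^2 .
\]
The structure is harmonic if and only if $\nabla^*\nabla\zeta=|\nabla\zeta|^2\zeta$ \cite[Theorem 4.1]{GM2}. Structures are smooth unless otherwise stated.

Fix a spin structure, with spinor bundle $S_0$. Clifford multiplication identifies unit tangent vectors with complex lines in $S_0$. The \emph{class} $c(\zeta)\in H^2(M;\mathbb Z)$ is the first Chern class of the line bundle given by $\zeta$. Every class occurs, and $2c(\zeta)$ is the Euler class of $\ker\eta$ up to sign. We put
\[
\bb(c)=\inf\{\B(\zeta): c(\zeta)=c\},
\]
and we denote by $\ell(c)$ the least mass of an integral $1$-cycle Poincar\'e dual to $c$. It is attained by a finite sum of simple closed geodesics, and it is positive for $c\ne0$.

By means of a global orthonormal frame, $\zeta$ is also a map $u:M\to S^2$. The difference $\B(\zeta)-\int|du|^2$ is continuous under weak convergence in $W^{1,2}$. Up to a sign and an additive constant, $c(\zeta)$ is the pull-back by $u$ of the generator of $H^2(S^2;\mathbb Z)$. Hence it can be read from the homology class of the graph $G_u$. We will use the following known results, where $\omega$ is the area form of $S^2$.

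\begin{theorem}\label{thm:known}
\begin{enumerate}[\rm(i)]
\item \cite{GMS1,GMS2} Let smooth maps $u_j:M\to S^2$ converge weakly to $u$ in $W^{1,2}$. Along a subsequence, their graphs converge as currents to $G_u+L\times S^2$, where $L$ is an integer multiplicity rectifiable $1$-current. In particular, $u_j^*\omega$ converges to $u^*\omega+4\pi L$ as a current. Moreover,
\[
\liminf\int|du_j|^2\ge\int|du|^2+8\pi\,\mathbf M(L).
\]
\item \cite{Be,BCDH} If $u\in W^{1,2}(M,S^2)$ and $d(u^*\omega)=0$, then $u$ is a strong limit of smooth maps.
\item \cite{BZ} Smooth maps are dense in $W^{1,2}(M,S^3)$.
\item \cite{FF} In a closed manifold, a weakly convergent sequence of integral cycles of bounded mass is eventually homologous to its limit over $\mathbb Z$.
\end{enumerate}
\end{theorem}

We write $d=d(x,y)$ for the distance, and $\tau$ for parallel transport along short geodesics. In a double integral over nearby points, the value $H_y$ of a vector field at $y$ is understood to be transported to $x$. The Laplacian $\Delta$ is non-negative, and $\G$ is its Green operator on functions or on one-forms. We identify one-forms with vector fields. By Hadamard's construction (see \cite[Section 17.4]{Hor}), the kernel of $\G$ has the form
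\begin{equation}\label{eq:green}
\G(x,y)=U(x,y)/d+V(x,y),\qquad U=\tau/4\pi+O(d^2),
\end{equation}
where $U$ and $V$ are smooth and $U$ is supported near the diagonal.

\section{Almost contact metric structures and spinors}

Fix a class $c$ and put $m=\bb(c)/4$. Let $S$ be the product of $S_0$ with a Hermitian line bundle of Chern class $-c$, endowed with a unitary connection. The structures of class $c$ are those spanned by the smooth unit sections of $S$. The letter $C$ will denote constants which depend only on $M$ and $S$.

Let $\mathcal W$ be the set of unit sections $\Psi=(\psi_0,\psi_1,\dots)$ of $S\otimes\ell^2$ of class $W^{1,2}$, and write $\Psi^-=(\psi_1,\psi_2,\dots)$. Sections of $S$ are regarded as elements with $\Psi^-=0$. Let $\Pi_\Psi$ be the orthogonal projection onto $\mathbb C\Psi$, and put
\[
A=\im\langle\nabla\Psi,\Psi\rangle,\qquad H=\curl A,\qquad q=|\nabla\Psi-iA\Psi|^2=|\nabla\Psi|^2-|A|^2 .
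\]
Then $|\nabla\Pi_\Psi|^2=2q$. If $\Psi$ is a section of $S$ which spans $\zeta$, then $|\nabla\zeta|^2=4q$. With $D=\nabla-iA$, the two-form $dA(X,Y)$ equals $2\im\langle D_Y\Psi,D_X\Psi\rangle$ plus a bounded curvature term. Hence there is $C_1\ge1$ such that
\begin{equation}\label{eq:Hq}
|H|\le q+C_1 .
\end{equation}
It is essential that the coefficient of $q$ is one.

\begin{lemma}\label{lem:crofton}
There is a constant $C_0$ such that $m\le\int(q+C_0|\Psi^-|^2)$ for all $\Psi\in\mathcal W$.
\end{lemma}

\begin{proof}
By the theorem of Narasimhan and Ramanan \cite{NR}, $\operatorname{End}S$ embeds isometrically in a trivial Hermitian bundle in such a way that its connection is the induced one. Project a standard complex Gaussian vector of the trivial fibre onto $\operatorname{End}S$. This gives a smooth random section $W$. At each point $x$, $W(x)$ is a standard Gaussian endomorphism. The derivative $\nabla W(x)$ is linear in the normal component of the vector, so it is centred and independent of $W(x)$.

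Let $W_1,W_2,\dots$ be independent copies of $W$, and let $\mathbf g$ be an independent standard Gaussian vector of $\mathbb C^2$. For $Z=(z_0,z_1,\dots)\in S_x\otimes\ell^2$, put
\[
\mathcal LZ=|\mathbf g|\,z_0+\sum_{k\ge1}W_k(x)z_k .
\]
The last sum is $|Z^-|$ times a standard Gaussian vector, so its law is unitarily invariant. Therefore $|\mathcal LZ|$ has the same law as $|Z|\,|\mathbf g|$. In particular,
\begin{equation}\label{eq:log}
\E\log|\mathcal LZ|^2=\log|Z|^2+\text{const},\qquad \E|\mathcal LZ|^{-3}\le C|Z|^{-3}.
\end{equation}
Put $\mathfrak q(Z,Y)=|Y^\perp|^2/|Z|^2$, where $Y^\perp$ is the component of $Y$ orthogonal to $\mathbb CZ$. This is the limit, as $r\to0$, of the non-negative quantities
\[
\frac1{2\pi r^2}\int_0^{2\pi}\bigl(\log|Z+re^{i\theta}Y|^2-\log|Z|^2\bigr)\,d\theta .
\]
By \eqref{eq:log} and Fatou's lemma, $\E\,\mathfrak q(\mathcal LZ,\mathcal LY)\le\mathfrak q(Z,Y)$.

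Now let $\hat\psi=\mathcal L\Psi$. We have $\nabla\hat\psi=\mathcal L\nabla\Psi+Y$, where $Y=\sum_k(\nabla W_k)\psi_k$. At each point, $Y$ is centred and independent of $\mathcal L$, and $\E|Y|^2\le C|\Psi^-|^2$. Thus, for an orthonormal frame $e_i$,
\[
\E\sum_i\mathfrak q(\hat\psi,\nabla_{e_i}\hat\psi)\le q+C|\Psi^-|^2 .
\]
H\"older's inequality and \eqref{eq:log} also give $\E\int|\nabla\hat\psi|^2/|\hat\psi|^2<\infty$. So, almost surely, $\hat\psi/|\hat\psi|$ is a unit section of $S$ of class $W^{1,2}$, and its density $q$ is the sum above. As a real bundle, $S$ is trivial, because $c_1(S)$ is even. By Theorem \ref{thm:known}(iii), the integral of that density is at least $m$.
\end{proof}

For $0\le\eps<1$, we put
\[
q_\eps=q+\eps|A|^2=|\nabla\Psi|^2-(1-\eps)|A|^2,\qquad E_\eps(\Psi)=\int_Mq_\eps .
\]
Note that $q_\eps\ge\eps|\nabla\Psi|^2$. We identify $\ell^2\oplus\ell^2$ with $\ell^2$, keeping the first coordinate of the first summand as the coordinate of index $0$.

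Let $\Psi,\Psi'\in\mathcal W$, where primes mark the quantities attached to $\Psi'$. Put
\[
a=A'-A,\qquad h=\G(q_\eps-q_\eps').
\]
For $t\in\mathbb R$, define angles in $(0,\pi/2)$ by $\tan\vartheta_0=e^t$ and $\tan\vartheta=e^{t+h}$, and let $p=\sin^2\vartheta$. Rotating $(\cos\vartheta\,\Psi,\sin\vartheta\,\Psi')$ by the constant angle $\vartheta_0$, we obtain
\begin{equation}\label{eq:Psit}
\begin{split}
\Psi_t=\bigl(&\cos(\vartheta-\vartheta_0)\Psi+\sin\vartheta_0\sin\vartheta\,(\Psi'-\Psi),\\
&\ \sin(\vartheta-\vartheta_0)\Psi+\cos\vartheta_0\sin\vartheta\,(\Psi'-\Psi)\bigr).
\end{split}
\end{equation}

\begin{lemma}\label{lem:sum}
If $h\in W^{1,2}$, then $\Psi_t\in\mathcal W$, its form $A$ is $A+pa$, and
\[
E_\eps(\Psi_t)=E_\eps(\Psi)+\bar p\,\bigl(E_\eps(\Psi')-E_\eps(\Psi)\bigr)-\mathcal D(t),
\]
where $\bar p$ is the mean value of $p$ and
\[
\mathcal D(t)=\int_Mp(1-p)\bigl(|\nabla h|^2-(1-\eps)|a|^2\bigr).
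\]
\end{lemma}

\begin{proof}
We may compute before the rotation. The form of the sum is $(1-p)A+pA'$, and so its density is
\[
(1-p)q_\eps+pq_\eps'+|\nabla\vartheta|^2+(1-\eps)p(1-p)|a|^2 .
\]
Moreover, $|\nabla\vartheta|^2=p(1-p)|\nabla h|^2$ and $\nabla p=2p(1-p)\nabla h$. Testing the equation for $h$ with $p$, we get
\[
\int(p-\bar p)(q_\eps'-q_\eps)=-2\int p(1-p)|\nabla h|^2 .
\]
The identity follows.
\end{proof}

The point of this identity is that $\int_{\mathbb R}p(1-p)\,dt=1/2$, whatever the value of $h$ is. We close this section with a construction which changes the class.

\begin{lemma}\label{lem:insert}
Let $\gamma$ be a simple closed geodesic of length $|\gamma|$, and let $c_\gamma$ be dual to $\gamma$ with either orientation. Then $\bb(c+c_\gamma)\le\bb(c)+8\pi|\gamma|$. If equality holds and $\zeta$ is a minimiser of class $c$, then, for one of the two unit tangent fields $\dot\gamma$,
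\begin{equation}\label{eq:conformal}
\nabla_{\dot\gamma\times X}\zeta=\zeta\times\nabla_X\zeta\qquad\text{along $\gamma$, for all }X\perp\dot\gamma .
\end{equation}
Consequently, $\bb(c_1)\le\bb(c_2)+8\pi\ell(c_1-c_2)$ for any two classes.
\end{lemma}

\begin{proof}
Let $\zeta$ be of class $c$. On a tube around $\gamma$, take a unitary frame $\psi,\psi^\perp$ of $S_0$ with $\psi$ spanning $\zeta$. Take Fermi coordinates $(s,z)$, $z\in\mathbb C$, given by a periodic normal frame $e_1,e_2$. The metric is $ds^2+|dz+i\varpi z\,ds|^2+O(|z|^2)$ for a real function $\varpi(s)$.

Let $\lambda(s)$ be a nowhere vanishing complex function, and let $\phi(|z|)$ be a cut-off equal to $1$ near $0$. For small $t>0$, put $w=t\lambda\phi/z$. The line of $\psi+w\psi^\perp$ extends smoothly across $\gamma$ and defines a structure $\zeta_t$. For the appropriate orientation of $e_1,e_2$, its class is $c+c_\gamma$.

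Put $\alpha=\langle\nabla\psi,\psi^\perp\rangle$ and $Dw=dw+i\beta w$, where $i\beta=\langle\nabla\psi^\perp,\psi^\perp\rangle-\langle\nabla\psi,\psi\rangle$. Then
\[
\tfrac14|\nabla\zeta_t|^2=\frac{|Dw+\alpha+w^2\bar\alpha|^2}{(1+|w|^2)^2}.
\]
We expand the square, and write $\approx$ for equality up to $O(t^2\log(1/t))$. Note that $\int|w|^2(1+|w|^2)^{-2}\approx0$. Hence the term $|\alpha+w^2\bar\alpha|^2$ contributes $\approx\B(\zeta)/4$. The term $|Dw|^2$ contributes $\approx2\pi|\gamma|$, because the leading part of the product of $dw$ and $\beta w$ is odd in $z$. The remaining term is
\[
2\re\int\bar\alpha\cdot D\Bigl(\frac w{1+|w|^2}\Bigr)+4\re\int\frac{w^2\,\bar\alpha\cdot\overline{Dw}}{(1+|w|^2)^2},
\]
where the dot is complex bilinear. After an integration by parts, the first integral is $O(t)$. It vanishes if $\zeta$ is harmonic, since it is a first variation. In the second integral, the leading part of $w^2\overline{Dw}(1+|w|^2)^{-2}$ is
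\[
-t^3|\lambda|^2\lambda\,(|z|^2+t^2|\lambda|^2)^{-2}\,d\bar z,
\]
whose integral over $\mathbb C$ is $-\pi t\lambda\,d\bar z$. Thus $\B(\zeta_t)\to\B(\zeta)+8\pi|\gamma|$ and, for harmonic $\zeta$,
\[
\B(\zeta_t)\approx\B(\zeta)+8\pi|\gamma|-16\pi t\re\int_\gamma\lambda\,\overline{\bigl(\alpha(e_1)+i\alpha(e_2)\bigr)}\,ds .
\]
In the case of equality, the last integral cannot have positive real part for any $\lambda$. So $\alpha(e_2)=i\alpha(e_1)$ along $\gamma$. Since $2\alpha$ is $\nabla\zeta$ read in an orthonormal basis of $\zeta^\perp$, this is \eqref{eq:conformal}. The last assertion follows by inserting the geodesics of a shortest cycle one at a time.
\end{proof}

\section{Regularisation of minimising sequences}\label{sec:reg}

Let $\zeta_j$ be a minimising sequence of class $c$, spanned by unit sections of $S$ with fields $H_j$. By \eqref{eq:Hq}, after passing to a subsequence, $\zeta_j$ converges weakly in $W^{1,2}$ to some $\zeta_\infty$, and $H_j$ converges weakly to a divergence-free vector measure $H_\infty$. Let $\Pi_\infty$ be the projection of $S\otimes\ell^2$ onto the line of $\zeta_\infty$ in $S$. We use the norm
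\[
\|H\|_*=\sup\Bigl\{\int\langle H,Y\rangle:\|Y\|_{C^2}\le1\Bigr\}.
\]
Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. The aim of this section is the following result.

\begin{proposition}\label{prop:key}
For every small $b>0$, there are $\Psi\in\mathcal W$ and a function $\mu\ge\max\{q,|H|\}$ such that:
\begin{enumerate}[\rm(i)]
\item The functions $n_r(x)=r^{-1}\int\chi(d^2/r^2)\mu(y)\,dy$ satisfy $n_r\le(1+Cs)n_s\le C$ for $0<r\le s\le1/C$.
\item $\int|\Pi_\Psi-\Pi_\infty|+\|H-H_\infty\|_*\le b^{10}$.
\item $\displaystyle\iint_{d<4b}\bigl(\mu(x)\mu(y)-\langle H_x,H_y\rangle\bigr)\le Cb^3\log(1/b)$.
\end{enumerate}
\end{proposition}

The section $\Psi$ will be a minimiser, for a small $\eps>0$, of
\[
\mathcal F_\eps=E_\eps+\mathcal P,\qquad
\mathcal P(\Psi)=(C_0+1)\int|\Pi_\Psi-\Pi_\infty|+\|H-H_\infty\|_* .
\]
We put $\mu=q_\eps+C_1$ and
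\[
J_r=\iint_{d<r}\frac{\mu(x)\mu(y)}d,\qquad Q=1+\int|A|^2+\iint\frac{\mu(x)\mu(y)}d .
\]

We need to displace sections. Given a vector field $X$ and a small $b$, let $\Phi(y)=\exp_y(bX(y))$, and define $\Psi'$ by $\Psi'(\Phi y)=\tau\Psi(y)$. Then
\begin{equation}\label{eq:displace}
d\Phi=\tau\bigl(I+b\nabla X+O(b^2)\bigr),\qquad
\nabla_{d\Phi(Y)}\Psi'=\tau\bigl(\nabla_Y\Psi+\Gamma(Y)\Psi\bigr).
\end{equation}
Here $\Gamma$ comes from the curvature of $S$. It is skew-Hermitian, smooth in $(y,b)$, and $|\Gamma|\le C|b||X|$. In particular,
\begin{equation}\label{eq:Aprime}
A'=\Phi_*\bigl(A+\im\langle\Gamma\Psi,\Psi\rangle\bigr).
\end{equation}

\begin{lemma}\label{lem:min}
For $0<\eps<1/2$, $\mathcal F_\eps$ has a minimiser in $\mathcal W$. Every minimiser satisfies:
\begin{enumerate}[\rm(i)]
\item $\dive A=0$, and the harmonic part of $A$ is bounded by $C$.
\item Proposition {\rm\ref{prop:key}(i)} holds. In particular, $\int_{B_r(x)}\mu\le Cr$.
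\item $\mu\in L^{1+\delta}$ and $J_r\le C_\eps r^\delta$, for some $\delta>0$ and $C_\eps$ depending on $\eps$.
\item $Q\le C(J_r+\log(1/r))<\infty$ for $r<1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimising sequence is bounded in $W^{1,2}$, and $\inf\mathcal F_\eps\le C$. The functional is unchanged by isometries acting on $\Psi^-$. By the singular value decomposition, we may therefore assume that $\psi_1,\psi_2,\dots$ are orthogonal in $L^2$, with non-increasing norms. Then $\sum_{k>K}\|\psi_k\|_2^2$ is the error of the best approximation of rank $K$. Projecting onto the first $K$ eigensections of $\nabla^*\nabla$, we see that it is at most $\|\nabla\Psi\|_2^2/\lambda_{K+1}$, where $\lambda_{K+1}\to\infty$ is the next eigenvalue. So a subsequence converges strongly in $L^2$ and weakly in $W^{1,2}$. Since $q_\eps$ is a positive quadratic form in $\nabla\Psi$ which depends continuously on $\Psi$, the limit is a minimiser.

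For (i). Multiplication of $\Psi$ by a smooth map $M\to S^1$ adds to $A$ an arbitrary closed form with periods in $2\pi\mathbb Z$. It changes no term of $\mathcal F_\eps$ except $\eps\int|A|^2$.

For (ii). Let $\mathbf q=\re\langle\nabla\Psi,\nabla\Psi\rangle-(1-\eps)A\otimes A$, a non-negative tensor of trace $q_\eps$. By \eqref{eq:displace}, the derivative of $E_\eps(\Psi')$ at $b=0$ is
\[
\int\bigl(q_\eps\dive X-2\langle\mathbf q,\nabla X\rangle\bigr)+O\Bigl(\int|X|\mu\Bigr).
\]
By \eqref{eq:Aprime} and \eqref{eq:Hq}, $\mathcal P$ changes by at most $C|b|\int|X|\mu+o(b)$. Hence the first integral is $O(\int|X|\mu)$. We take $X=\chi(d^2/r^2)\,d\,\nabla d$, where $d$ is the distance from $x$. As $\chi'\le0$, we get
\[
\int\bigl(\chi+2d^2r^{-2}\chi'\bigr)q_\eps\le Cr\int\chi\mu .
\]
The constant $C_1$ contributes an increasing function of $r$ to $n_r$. So $\partial_rn_r\ge-Cn_r$, which gives (ii).

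For (iii). Trivialise $S$ on a ball $B_{2r}$, and let $\Psi_0$ be a unit vector nearest to the mean of $\Psi$ on that ball. Given $r\le s<t\le2r$, let $\theta$ be a cut-off equal to $\pi/2$ on $B_s$ and to $0$ outside $B_t$. We compare $\Psi$ with the unit section
\[
\bigl(\cos^2\theta\,\Psi+\sin^2\theta\,\Psi_0,\ \sin\theta\cos\theta\,(\Psi-\Psi_0)\bigr).
\]
The change of $\mathcal P$ is bounded by $Cr^3$ plus a multiple of the $L^1(B_t)$-norms of the two gradients. Therefore
\[
\int_{B_s}|\nabla\Psi|^2\le C_\eps\Bigl(\int_{B_t\setminus B_s}|\nabla\Psi|^2+\frac1{(t-s)^2}\int_{B_{2r}}|\Psi-\Psi_0|^2+r^3\Bigr).
\]
Hole filling, the Sobolev--Poincar\'e inequality and Gehring's lemma \cite[Chapter V]{Gia} give $\mu\in L^{1+\delta}$. The function $x\mapsto\rho^{-1}\int_{B_\rho(x)}\mu$ is bounded by $C$ and has integral at most $C\rho^2$. So its $L^{(1+\delta)/\delta}$-norm is at most $C\rho^{2\delta/(1+\delta)}$. We may assume $\delta\le1$. H\"older's inequality and a sum over $\rho=2^{-k}r$ give the bound for $J_r$.

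For (iv). By (i) and \eqref{eq:green}, $\int|A|^2\le C+\langle H,\G H\rangle\le C+C\iint\mu(x)\mu(y)/d$. By (ii), the pairs with $d\ge r$ contribute at most $C\log(1/r)$.
\end{proof}

In the rest of this section, $\Psi$ is a minimiser. We embed $M$ isometrically in some $\mathbb R^N$, take $v$ uniformly distributed on $S^{N-1}$, and let $X$ be the tangential part of $v$. At each point $y$, the law of $X(y)$ is rotation invariant, it does not depend on $y$, and it charges every open subset of the unit ball. The derivative $\nabla X(y)$ is linear in the normal part of $v$. Hence
\begin{equation}\label{eq:centred}
\E\bigl(\nabla X(y)\mid X(y)\bigr)=0 .
\end{equation}
We use this $X$ to define $\Psi'$, and then $a$, $h$, $\Psi_t$ and $\mathcal D(t)$. By \eqref{eq:displace},
\begin{equation}\label{eq:Eprime}
E_\eps(\Psi')=E_\eps(\Psi)+b\,l(v)+O(b^2),
\end{equation}
where $l$ is linear and $|l(v)|\le C$. Moreover, $\mu'\circ\Phi\le C\mu$, so that $h\in W^{1,2}$ by Lemma \ref{lem:min}(iv). Put
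\[
K_b(d)=\frac1{4\pi}\,\E\Bigl(\frac1d-\frac1{b|X(y)|}\Bigr)^+ .
\]
This function is non-negative, it vanishes for $d\ge b$, and $K_b\ge1/(Cd)$ for $d\le b/2$.

\begin{lemma}\label{lem:kernel}
For small $b>0$ and every $v$, we have
\begin{equation}\label{eq:small}
\|h\|_2+\|\Psi'-\Psi\|_2+\|a\|_{W^{-1,2}}\le Cb\sqrt Q .
\end{equation}
Moreover,
\begin{align*}
\E\|\nabla h\|_2^2&=2\iint K_b\,\mu(x)\mu(y)+O(b^2Q),\\
\E\|a\|_2^2&=2\iint K_b\langle H_x,H_y\rangle+O(b^2Q).
\end{align*}
\end{lemma}

\begin{proof}
Let $s$ stand for either $\mu$ or $H$. By \eqref{eq:displace} and \eqref{eq:Aprime}, we can write $s'=s''+\varsigma$, where $\|\varsigma\|_2\le Cb$ and, for any test section $\phi$,
\begin{equation}\label{eq:law}
\int\langle s'',\phi\rangle=\int\bigl\langle\tau\bigl(s+b\,\Sigma(\nabla X)+b^2\rho\bigr),\phi\circ\Phi\bigr\rangle .
\end{equation}
Here $\Sigma$ is linear and does not depend on $v$, and $|\Sigma|+|\rho|\le C\mu$. The term $\varsigma$ collects the contributions of $\Gamma$, which are pointwise $O(b\sqrt\mu)$. For $s=H$, this holds because $\langle\Gamma\Psi,\Psi\rangle$ depends on $\Psi$ only through $\Pi_\Psi$.

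We have $\|s\|_{W^{-1,2}}^2\le CQ$, and
\[
\|\phi-\tau^{-1}\phi\circ\Phi\|_{W^{1,2}}+b\|\phi\|_\infty\le Cb\|\phi\|_{W^{2,2}} .
\]
By duality, $\|\G(s-s')\|_2\le Cb\sqrt Q$, which bounds $h$. The other two bounds in \eqref{eq:small} follow in the same way from $\|\nabla\Psi\|_2^2\le CQ$.

For a function $\phi$, we have $\int\langle A,d(\phi\circ\Phi)\rangle=0$, and so $|\int\langle A',d\phi\rangle|\le Cb\sqrt Q\|d\phi\|_2$. Thus the exact part of $a$ is $O(b\sqrt Q)$ in $L^2$. The same is true of its harmonic part, by \eqref{eq:small}. Hence, up to $O(b^2Q)$, both $\|\nabla h\|_2^2$ and $\|a\|_2^2$ have the form $\langle s-s',\G(s-s')\rangle$. With an error of the same order, we may replace $s'$ by $s''$.

By \eqref{eq:green}, the kernel $\tau^{-1}\G(\Phi x,\Phi y)\tau$ and its first two derivatives in $b$ are $O(1/d)$. Indeed, $d(\Phi x,\Phi y)^2$ and its derivatives in $b$ vanish to second order on the diagonal. The terms of first order in $b$ are odd in $v$. Therefore
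\[
\E\langle s'',\G s''\rangle=\langle s,\G s\rangle+O(b^2Q).
\]

For the mixed term, we claim that
\begin{equation}\label{eq:mean}
\E\,\G(x,\Phi y)\tau=\G(x,y)-K_b(d)\,\tau+O(b^2/d).
\end{equation}
Where the kernel is smooth, this follows from $\E X(y)=0$. Near the diagonal, we use normal coordinates and the radial trivialisation centred at $y$. Let $z$ and $w=bX(y)$ be the coordinates of $x$ and $\Phi y$. By Newton's theorem,
\begin{equation}\label{eq:newton}
\E\,|z-w|^{-1}=|z|^{-1}-4\pi K_b(|z|)\le|z|^{-1}.
\end{equation}
The smooth function $d(z,w)^2-|z-w|^2$ vanishes to second order both on $\{w=0\}$ and on $\{w=z\}$. So $d(z,w)=|z-w|(1+O(b^2))$. Also, $U=I/4\pi+U_1$, where $U_1$ vanishes to second order at $z=w=0$. If $|z|\ge2b$, the second derivatives in $w$ of $U_1/|z-w|$ are $O(1/|z|)$. If $|z|\le2b$, then $U_1=O(b^2)$ and \eqref{eq:newton} applies. In both cases,
\[
\E\frac{U_1(z,w)}{|z-w|}=\frac{U_1(z,0)}{|z|}+O(b^2/|z|),
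\]
and the claim follows.

When we compute $\E\langle s,\G s''\rangle$ from \eqref{eq:law}, the term with $\Sigma$ vanishes by \eqref{eq:centred}. The term with $\rho$ is $O(b^2Q)$ by \eqref{eq:newton}. Thus \eqref{eq:mean} gives
\[
\E\langle s,\G s''\rangle=\langle s,\G s\rangle-\iint K_b\langle s_x,s_y\rangle+O(b^2Q),
\]
which completes the proof.
\end{proof}

\begin{lemma}\label{lem:main}
There is a constant $C_2$ such that, for $0<r<b$ small and $T=2C_2\log(1/r)$,
\[
\iint K_b\bigl(\mu(x)\mu(y)-(1-\eps)\langle H_x,H_y\rangle\bigr)\le\E\int_{-T}^T\mathcal D(t)\,dt+C(b^2Q+J_r+r).
\]
\end{lemma}

\begin{proof}
We have $2\int_{-T}^Tp(1-p)\,dt=1-\kappa(h)$, where $0\le\kappa(h)\le\min\{1,2e^{2|h|-2T}\}$. Hence
\[
\|\nabla h\|_2^2-(1-\eps)\|a\|_2^2\le2\int_{-T}^T\mathcal D(t)\,dt+\int\kappa(h)|\nabla h|^2 .
\]
By Lemma \ref{lem:kernel}, it suffices to bound the last integral by $C(J_r+r)$.

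Let $\nu=\mu+\mu'$ and $P(x)=\int_{d<r/4}\nu(y)d^{-1}dy$. Since $\int_{B_\rho}\nu\le C\rho$, we have $|h|\le CP+C_2\log(1/r)$ for a suitable $C_2\ge1$. The primitive $k$ of $\kappa$ with $k(0)=0$ satisfies
\[
|k(h)|\le(|h|-T/2)^++Ce^{-T}\le C(P+r).
\]
Testing the equation for $h$ with $k(h)$, we get $\int\kappa(h)|\nabla h|^2\le C\int(P+r)\nu$. Finally, for every small $\rho$,
\[
\iint_{d<\rho}\nu(x)\nu(y)\le\frac C{\rho^3}\int\Bigl(\int_{B_\rho(z)}\nu\Bigr)^2dz\le C\iint_{d<4\rho}\mu(x)\mu(y).
\]
In the last step we have used $(\mu(B)+\mu'(B))^2\le2\mu(B)^2+2\mu'(B)^2$ for the masses of a ball $B$, together with $\mu'\circ\Phi\le C\mu$. Dividing by $\rho$ and summing over $\rho=2^{-j}r/4$, we obtain $\int P\nu\le CJ_r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
We use Lemma \ref{lem:main} twice. The first use is crude, and shows that $\Psi$ is regular at a scale which is a power of $\eps$.

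By \eqref{eq:Psit} and \eqref{eq:small}, $\|\Psi_t-(\Psi,0)\|_2\le Cb\sqrt Q$. Since $|p-\sin^2\vartheta_0|\le|h|$, we also have
\[
\|\curl(pa)\|_*\le C\|h\|_2\|a\|_2+C\|a\|_{W^{-1,2}}\le CbQ .
\]
Hence $\mathcal P(\Psi_t)\le\mathcal P(\Psi)+CbQ$. Minimality, Lemma \ref{lem:sum} and \eqref{eq:Eprime} give $\mathcal D(t)\le CbQ$. Because $|H|\le\mu$, the left side in Lemma \ref{lem:main} is at least $\eps J_{b/2}/C$. Taking $b=2\rho$ and $r=\rho^2$, we obtain
\[
J_\rho\le C_3\eps^{-1}\bigl(\rho^{1/2}Q+J_{\rho^2}\bigr)
\]
for all small $\rho$. Let $\eps\le1/(2C_3)$ be small and $\rho\le\eps^4$. We iterate this inequality. The remainder tends to zero by Lemma \ref{lem:min}(iii), and so
\[
J_\rho\le Q\sum_{k\ge0}(C_3/\eps)^{k+1}\rho^{2^{k-1}}\le2C_3\eps^{-1}\rho^{1/2}Q .
\]
With $\rho=\eps^4$, Lemma \ref{lem:min}(iv) now gives the first of the bounds
\begin{equation}\label{eq:Qbound}
Q\le C\log(1/\eps),\qquad J_{\eps^6}\le\eps ,
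\end{equation}
and the second one follows with $\rho=\eps^6$.

Testing $\mathcal F_\eps$ with a minimiser of $\mathcal F_{\eps/2}$, we find that
\[
\min\mathcal F_\eps\le\min\mathcal F_{\eps/2}+C\eps\log(1/\eps).
\]
Testing with the sections which span $\zeta_j$, we find that $\lim_{\eps\to0}\min\mathcal F_\eps\le m$. Summing over $2^{-k}\eps$ gives $\min\mathcal F_\eps\le m+\sqrt\eps$ for small $\eps$. Now $|\Psi^-|^2\le|\Pi_\Psi-\Pi_\infty|$, so Lemma \ref{lem:crofton} yields
\begin{equation}\label{eq:close}
E_\eps(\Psi)\le m+\sqrt\eps,\qquad
\int|\Psi^-|^2\le\int|\Pi_\Psi-\Pi_\infty|+\|H-H_\infty\|_*\le\sqrt\eps .
\end{equation}

For the second use of Lemma \ref{lem:main}, we bound $\mathcal D(t)$ by means of Lemma \ref{lem:crofton}. That lemma and \eqref{eq:close} give $E_\eps(\Psi')\ge m-C\sqrt\eps$, both for $v$ and for $-v$. By \eqref{eq:Eprime}, it follows that $E_\eps(\Psi')\le E_\eps(\Psi)+C(b^2+\sqrt\eps)$. Applying Lemma \ref{lem:crofton} to $\Psi_t$, we get
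\[
\mathcal D(t)\le C(b^2+\sqrt\eps)+C_0\int|\Psi_t^-|^2 .
\]
By Minkowski's inequality, $\int_{\mathbb R}(\vartheta-\vartheta_0)^2dt\le h^2/2$. Also, $\int_{\mathbb R}\cos^2\vartheta_0\sin^2\vartheta\,dt\le1+|h|$. Since $|\Psi'-\Psi|\le2$, formula \eqref{eq:Psit} gives
\[
\int_{-T}^T|\Psi_t^-|^2dt\le CT\bigl(|\Psi^-|^2+|\Psi'^{-}|^2\bigr)+C\bigl(h^2+|\Psi'-\Psi|^2\bigr).
\]
We take $r=\eps^6$, and use \eqref{eq:small}, \eqref{eq:Qbound} and \eqref{eq:close}. For small $b>\eps^6$, the result is
\[
\iint K_b\bigl(\mu(x)\mu(y)-\langle H_x,H_y\rangle\bigr)\le C(b^2+\sqrt\eps)\log(1/\eps).
\]
The integrand is non-negative. With $\eps=b^{20}$ and $8b$ in place of $b$, this inequality gives (iii). Finally, (i) is Lemma \ref{lem:min}(ii), and (ii) is \eqref{eq:close}.
\end{proof}

\section{Almost contact metric structures with minimal energy}

\begin{theorem}\label{thm:class}
Let $M$ be a closed oriented Riemannian three-manifold and $c\in H^2(M;\mathbb Z)$. Every minimising sequence of class $c$ has a subsequence which converges weakly in $W^{1,2}$ to a smooth harmonic structure $\zeta$. If $c'=c(\zeta)$, then:
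\begin{enumerate}[\rm(i)]
\item $\B(\zeta)=\bb(c')$ and $\bb(c)=\B(\zeta)+8\pi\ell(c-c')$.
\item If $c'=c$, the convergence is strong.
\item If $c'\ne c$, then \eqref{eq:conformal} holds along some closed geodesic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:absolute}
On every closed oriented Riemannian three-manifold, the energy attains its infimum among all almost contact metric structures at a smooth structure. Every minimising sequence has a subsequence which converges strongly in $W^{1,2}$ to such a minimiser. In particular, the manifold carries a harmonic almost contact structure and a harmonic unit vector field.
\end{corollary}

To prove these results, we follow the flux lines of $H_\infty$. We keep the notation of Section \ref{sec:reg}, and write $H^b$, $\mu^b$ and $n_r^b$ for the objects given by Proposition \ref{prop:key}. For a vector measure $H$, put
\[
N_r[H](x)=\frac1r\int\chi(d^2/r^2)H_y,\qquad N_r=N_r[H_\infty].
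\]
By Proposition \ref{prop:key}(i) and (ii), $|H_\infty|(B_r)\le Cr$ and
\begin{equation}\label{eq:Nclose}
|N_r[H^b]-N_r|\le Cb^{10}r^{-3}.
\end{equation}
Given a smooth function $f$ on $[0,\infty)$, let $Z_b=f(|N_b[H^b]|^2)H^b$. If $Y_b$ are vector fields with $|\nabla^kY_b|=O(b^{-1-k})$ for $k\le2$, then \eqref{eq:Nclose} and Proposition \ref{prop:key}(ii) give
\begin{equation}\label{eq:Zclose}
\int\langle Z_b,Y_b\rangle-\int f(|N_b|^2)\langle H_\infty,Y_b\rangle\longrightarrow0\qquad(b\to0).
\end{equation}

\begin{lemma}\label{lem:transport}
There is a sequence $b\to0$ along which $\|\dive Z_b\|_1\to0$, for every $f$.
\end{lemma}

\begin{proof}
Let $z=\exp_x^{-1}y$, let $\chi$ and $\chi'$ be evaluated at $d^2/b^2$, and put
\[
\theta_b[H]=\frac1{b^3}\iint|\chi'|\,\langle z\times H_x,z\times H_y\rangle .
\]
The function $\mathcal M(b)=\int\langle N_b,H_\infty\rangle$ is bounded. For $H=H_\infty$,
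\[
b\mathcal M'(b)=-\frac1b\iint\bigl(\chi+2d^2b^{-2}\chi'\bigr)\langle H_x,H_y\rangle .
\]
Testing $\dive H=0$ with the functions $y\mapsto\chi\,\langle z,H_x\rangle$, we get
\[
\iint\chi\langle H_x,H_y\rangle=-\frac2{b^2}\iint\chi'\langle z,H_x\rangle\langle z,H_y\rangle+O(b^3).
\]
Therefore $b\mathcal M'(b)=2\theta_b[H_\infty]+O(b^2)$. The integral of $1/(b\log(1/b))$ diverges at $0$. So there is a sequence $b\to0$ with
\begin{equation}\label{eq:theta}
\limsup\,\theta_b[H_\infty]\log(1/b)\le0 .
\end{equation}
By Proposition \ref{prop:key}(ii), the same holds for $\theta_b[H^b]$.

Now write $H=H^b=|H|w$, with $|w|=1$, and $N=N_b[H]$. Proposition \ref{prop:key}(iii) implies
\begin{equation}\label{eq:tilt}
\iint_{d<b}|w_x-w_y|^2|H_x||H_y|\le Cb^3\log(1/b).
\end{equation}
Since $\dive H=0$, we have $\int\chi'\langle z,H_y\rangle\,dy=0$. Using this and $\nabla_x\tau=O(d)$, we obtain
\[
\nabla_{H_x}N=-\frac2{b^3}\int\chi'\;z\times(H_y\times H_x)\,dy+O(b|H_x|).
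\]
Moreover, $|\langle z\times(H_y\times H_x),N\rangle|\le|H_y\times H_x|\,|z\times N|$, and
\[
|z\times N|\le C|z\times w_x|+b\,\delta(x),\qquad\delta(x)=\frac1b\int_{d<b}|w_x-w_y||H_y|\,dy .
\]
Consequently,
\[
\int|\langle\nabla_HN,N\rangle|\le\frac C{b^3}\iint|\chi'|\,|w_x-w_y|\,|z\times w_x|\,|H_x||H_y|+\frac Cb\int\delta^2|H|+Cb .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:tilt}, the middle term is $O(b\log(1/b))$. For the first term, note that
\[
|z\times w_x|^2\le2\langle z\times w_x,z\times w_y\rangle+b^2|w_x-w_y|^2 .
\]
Hence its square is at most $C\log(1/b)\bigl(\theta_b[H]+Cb^2\log(1/b)\bigr)$, which tends to zero by \eqref{eq:theta}. Finally, $\dive Z_b=2f'(|N|^2)\langle\nabla_HN,N\rangle$, and $N$ is bounded.
\end{proof}

\begin{lemma}\label{lem:closed}
The current $L$ which Theorem {\rm\ref{thm:known}(i)} associates with $\zeta_j$ is a cycle.
\end{lemma}

\begin{proof}
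In a local trivialisation, $H_j$ is $\pm\frac12u_j^*\omega$ plus terms which converge weakly in $L^2$. Hence $H_\infty=H^a+H^s$, where $H^a\in L^1$ and $H^s=\pm2\pi L$. As $b\to0$, $N_b\to0$ almost everywhere for the volume. On the other hand, at $\mathcal H^1$-almost every point of $L$, the measure $H^a$ has zero one-dimensional density and $L$ has a tangent line. At such a point,
\[
\lim|N_b|\ge2\pi\int_{\mathbb R}\chi(s^2)\,ds>1 .
\]
Take $f$ with $f(0)=0$ and $f=1$ on $[1,\infty)$. By dominated convergence, $f(|N_b|^2)H_\infty\to H^s$ in mass. Lemma \ref{lem:transport} and \eqref{eq:Zclose} give $\dive H^s=0$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $\zeta_j$ converges strongly in $W^{1,2}$, then $\zeta_\infty$ is smooth and harmonic.
\end{lemma}

\begin{proof}
By \eqref{eq:Hq}, $H_\infty\in L^1$. We first show that $N_r\to0$ uniformly.

Let $r,r'\in[b/2,b]$ and $d(x,x')\le b$. By Proposition \ref{prop:key}(iii) and \eqref{eq:Nclose},
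\begin{equation}\label{eq:angle}
\langle N_r(x),\tau N_{r'}(x')\rangle\ge n^b_r(x)n^b_{r'}(x')-Cb^{2/3}\ge|N_r(x)||N_{r'}(x')|-Cb^{2/3}.
\end{equation}
In particular, $n_b^b\le|N_b|+Cb^{1/3}$. For $r\in[b^2,b]$, Proposition \ref{prop:key}(i) gives $|N_r|\le n_r^b+Cb^4\le n_b^b+Cb$. Applying this to $b,b^2,b^4,\dots$, we get
\begin{equation}\label{eq:mono}
|N_r|\le|N_b|+Cb^{1/3}\qquad\text{for all }r\le b .
\end{equation}
Hence $\Theta(x)=\lim_{r\to0}|N_r(x)|$ exists at every point.

Suppose that $\Theta(x_0)=10\kappa>0$. For small $b$, we have $\int_{B_{b/4}(x_0)}\mu^b\ge\frac94\kappa b$. Therefore $n_b^b\ge\frac94\kappa$ on $B_{b/4}(x_0)$, and $N=N_b[H^b]$ satisfies $|N|\ge2\kappa$ there. Take $0\le f\le1$ with $f=0$ on $[0,\kappa^2]$ and $f=1$ on $[4\kappa^2,\infty)$.

Let $\rho$ be small in terms of $\kappa$, and let $b$ be much smaller. Consider a point $x\in B_\rho(x_0)$ with $|N(x)|\ge\kappa$. By \eqref{eq:mono}, $|N_r(x)|\ge\kappa/2$ for $b\le r\le\rho$. We apply \eqref{eq:angle} at the dyadic scales between $b$ and $\rho$, and then to the pair $x,x_0$ at scale $\rho$. It follows that $\nu=N(x)/|N(x)|$ is within $C_\kappa\rho^{1/3}$ of the direction of $N_\rho(x_0)$. Let $s$ be the normal coordinate at $x_0$ in that direction. Once a small $\rho$ is fixed, we have $|\nabla s-\nu|\le1/4$ at all such points. Thus
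\[
\langle\nabla s,H^b\rangle\ge\tfrac34\mu^b-\bigl(\mu^b-\langle H^b,\nu\rangle\bigr).
\]
Moreover, by Proposition \ref{prop:key}(iii),
\[
\int f(|N|^2)\bigl(\mu^b-\langle H^b,\nu\rangle\bigr)\le\frac1\kappa\int\bigl(\mu^bn_b^b-\langle H^b,N\rangle\bigr)\le C_\kappa b^2\log(1/b).
\]
Let $\phi\ge0$ be a cut-off in $B_\rho(x_0)$, equal to $1$ near $x_0$. Let $k$ be a smooth non-decreasing function, constant near $\pm\infty$, with $k'\ge1$ on $[-1,1]$. Then
\[
\frac1b\int\phi\,k'(s/b)\langle\nabla s,Z_b\rangle=-\int\phi\,k(s/b)\dive Z_b-\int k(s/b)\langle\nabla\phi,Z_b\rangle .
\]
By the preceding estimates, the left side is at least $\kappa-o(1)$. Since $H_\infty\in L^1$, we have $f(|N_b|^2)H_\infty\to0$ in $L^1$. So the right side tends to zero along the sequence of Lemma \ref{lem:transport}, by \eqref{eq:Zclose}. This is a contradiction. Hence $\Theta=0$. By \eqref{eq:mono}, the continuity of each $N_b$ and the compactness of $M$, the convergence $N_r\to0$ is uniform.

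It follows that $n_b^b\to0$ uniformly. By the Poincar\'e inequality, the mean oscillation on $B_{b/2}(x)$ of the projection $\Pi_\Psi$ of Proposition \ref{prop:key} is $O(n_b^b(x)^{1/2}+b)$. By part (ii) of that proposition, the map $u:M\to S^2$ which represents $\zeta_\infty$ has vanishing mean oscillation.

For a smooth vector field $Y$ and small $t$, the fields $(\zeta_j+tY)/|\zeta_j+tY|$ are of class $c$ and converge strongly. So $\zeta_\infty$ is weakly harmonic. We finish with the argument of Evans \cite{Evans}. With $\Omega^{ij}=u^idu^j-u^jdu^i$, the equation gives
\[
\Delta u^i=\sum_j\langle\Omega^{ij},du^j\rangle+O(1+|du|),\qquad d^*\Omega^{ij}=O(1+|du|).
\]
Put $I(r)=\int_{B_r}(1+|du|^2)$. On $B_{2r}$, write $\Omega=\Omega_0+d\beta$, where $d^*\Omega_0=0$ and $\beta\in W_0^{1,2}$. Then $\|d\beta\|_2^2\le Cr^2I(2r)$. Let $v\in W_0^{1,2}(B_r)$ be such that $u-v$ is harmonic; note that $v$ is bounded. The div-curl estimate of \cite{CLMS} and the duality between $\mathcal H^1$ and $BMO$ give
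\[
\Bigl|\int v^i\langle\Omega_0^{ij},du^j\rangle\Bigr|\le C\,[u]_{BMO(B_{2r})}\,\|\Omega_0\|_{L^2(B_{2r})}\|dv\|_2 .
\]
Testing the equation with $v$, we obtain $\|dv\|_2^2\le o(1)I(2r)$ as $r\to0$, uniformly in the centre. Hence $I(\lambda r)\le(C\lambda^3+o(1))I(2r)$ for $0<\lambda<1$. By iteration, $I(r)=O(r^2)$, and $u$ is H\"older continuous by Morrey's lemma. Continuous weak solutions of this system, which has quadratic growth in $du$, are smooth \cite{Gia}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Let $\zeta=\zeta_\infty$ be represented by $u$. By Lemma \ref{lem:closed}, $d(u^*\omega)=0$. By Theorem \ref{thm:known}(ii), $\zeta$ is a strong limit of smooth structures $\zeta_j'$. Their graphs converge to $G_u$, while those of $\zeta_j$ converge to $G_u+L\times S^2$. By Theorem \ref{thm:known}(iv), the $\zeta_j'$ eventually have a fixed class $c'$, and $\pm(c-c')$ is dual to $L$. Theorem \ref{thm:known}(i) and Lemma \ref{lem:insert} give
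\[
\bb(c)\ge\B(\zeta)+8\pi\mathbf M(L)\ge\bb(c')+8\pi\ell(c-c')\ge\bb(c).
\]
So equality holds throughout, and $\zeta_j'$ is a strongly convergent minimising sequence of class $c'$. By Lemma \ref{lem:smooth}, applied to this sequence, $\zeta$ is smooth and harmonic. Its class is $c'$, and (i) follows.

For (ii). If $c'=c$, then $\B(\zeta_j)\to\B(\zeta)$, so the weak convergence is strong.

For (iii). Let $\gamma$ be one of the geodesics of a shortest cycle dual to $c-c'$. If we had $\bb(c'+c_\gamma)<\bb(c')+8\pi|\gamma|$, then inserting the remaining geodesics would contradict (i). Hence the case of equality in Lemma \ref{lem:insert} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:absolute}]
Take a minimising sequence among all structures. By Theorem \ref{thm:known}(i) and (iv), a subsequence has a fixed class $c$. Then $\bb(c)\le\bb(c')$ for every $c'$. So Theorem \ref{thm:class}(i) forces $c'=c$, and Theorem \ref{thm:class}(ii) applies.
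\end{proof}

\section{Harmonic almost contact structures in every class}

Condition \eqref{eq:conformal} is overdetermined, and we now remove it by a conformal change of the metric.

\begin{theorem}\label{thm:generic}
Let $(M,\langle\cdot,\cdot\rangle)$ be a closed oriented Riemannian three-manifold. For all $f$ in a residual subset of $C^\infty(M)$, the metric $e^{2f}\langle\cdot,\cdot\rangle$ has the following property: every class $c\in H^2(M;\mathbb Z)$ contains a smooth harmonic almost contact metric structure which minimises the energy in that class.

In particular, if $b_1(M)>0$, such a metric has infinitely many pairwise non-homotopic harmonic almost contact structures.
\end{theorem}

\begin{proof}
We write the unit fields of the new metric as $e^{-f}\zeta$. Their covariant derivative is $e^{-f}\nabla^f\zeta$, where
\[
\nabla^f_X\zeta=\nabla_X\zeta+\zeta\times(X\times\nabla f).
\]
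Their total bending is $\int e^f|\nabla^f\zeta|^2$. In the Euler--Lagrange equation, second derivatives of $f$ occur only through $\curl\nabla f=0$. So this equation, like the geodesic equation, involves only the $1$-jet of $f$.

Consider the smooth triples $(f,\zeta,\gamma)$ in which $\zeta$ is harmonic and $\gamma$ is a non-constant closed geodesic for the metric given by $f$. We distinguish two types of triple, each with a quantity $F$ which vanishes along $\gamma$.
\begin{enumerate}[\rm(a)]
\item Condition \eqref{eq:conformal} holds for the new metric, and $\zeta$ is not tangent to $\gamma$ at some point. Near that point, put $F=\nabla^f_{\dot\gamma\times X}\zeta-\zeta\times\nabla^f_X\zeta$, for a unit normal $X$ depending smoothly on the position and the direction of $\gamma$.
\item The field $\zeta$ is tangent to $\gamma$ everywhere. Put $F=\nabla^f_{\dot\gamma}\zeta$.
\end{enumerate}
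In both cases, $F$ is a function of the $1$-jets of $f$, $\zeta$ and $\gamma$, and it is affine in $\nabla f$. Let $P$ be its linear part in $\nabla f$. Then $P\ne0$. Indeed, $P(X)=-\zeta\times\dot\gamma$ in case (a), while $|P(X)|=1$ for every unit normal $X$ in case (b).

By Theorem \ref{thm:class}(iii), it suffices to show that the functions $f$ which occur in such triples form a meagre set. The space of triples of each type is second countable. So it is enough to prove that each triple $(f_0,\zeta_0,\gamma_0)$ has a neighbourhood, among those of its type, whose projection is nowhere dense.

Fix $0<\alpha<1$. The linearisation in $(\zeta,\gamma)$ of the harmonic and geodesic equations is elliptic. Thus it is Fredholm from $C^{2,\alpha}$ to $C^\alpha$; let $k$ be the dimension of its kernel. By the Lyapunov--Schmidt reduction, all the solutions near $(\zeta_0,\gamma_0)$, for $f$ near $f_0$ in $C^5$, are among the values of a $C^1$ map $\mathcal S(f,y)$, where $y$ lies near $0$ in $\mathbb R^k$. Since the equations involve only the $1$-jet of $f$, the derivative $\partial_f\mathcal S(f_0,0)$ is bounded from the $C^{1,\alpha}$-norm to the $C^{2,\alpha}$-norm.

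We substitute $\mathcal S$ into $F$. At $(f_0,0)$, the derivative of $F$ with respect to $f$ is
\[
\phi\longmapsto P(\nabla\phi|_{\gamma_0})+K\phi ,
\]
where $K$ is bounded from $C^{1,\alpha}(M)$ to $C^{1,\alpha}$ on an arc of $\gamma_0$. Hence $K$ is compact into $C^\alpha$. The first term is not compact. This is seen on the functions $j^{-1-\alpha}\phi(jx)$, in coordinates centred at a point of the arc, where $\phi$ has compact support and $P(\nabla\phi(0))\ne0$. So the derivative has infinite rank on $C^\infty(M)$.

We can therefore evaluate $k+1$ components of $F$ at suitable points, and get a $C^1$ map $\mathcal G(f,y)\in\mathbb R^{k+1}$ whose derivative in $f$ is invertible on a $(k+1)$-dimensional subspace $\mathcal V\subset C^\infty(M)$. Let $\mathcal Z$ be the set of those $f$, in a small closed $C^5$-ball about $f_0$, such that $\mathcal G(f,y)=0$ for some $y$ in a small closed ball. This set is closed, and it contains the projection of a neighbourhood of the triple. By the implicit function theorem, $\mathcal Z$ meets each translate of $\mathcal V$ inside a $C^1$ image of a subset of $\mathbb R^k$, which is a null set. Thus $\mathcal Z$ has empty interior in $C^\infty(M)$.
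\end{proof}

\section{Examples}

\noindent{\bf Flat tori.} Let $M=T^2\times S^1$ be a flat product. Choose the spin structure for which parallel fields have class $0$, and let $c$ be dual to the circle factor. By Lemma \ref{lem:insert}, $\bb(c)\le8\pi|S^1|$. A structure of class $c$ is a map $u$ which has degree $\pm1$ on each torus $T^2\times\{s\}$. Hence $\B(u)\ge8\pi|S^1|$. Equality would make $u$ holomorphic or antiholomorphic on these tori, and there is no such map of degree $\pm1$ (compare \cite{EW}). So $\bb(c)=8\pi|S^1|$ is not attained. The geodesic term in Theorem \ref{thm:class} can thus occur, and Theorem \ref{thm:generic} does not hold for all metrics. After a generic conformal change, the infimum is attained in every class.
\vspace{1mm}

\noindent{\bf Long three-spheres.} Consider a rotationally symmetric metric on $S^3$, made of a cylinder $S^2\times[0,R]$ over the unit sphere and two fixed caps. The radial unit field belongs to $W^{1,2}$ and is parallel on the cylinder. So its total bending does not depend on $R$.

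Now let $\zeta$ be smooth. On a slice $S^2\times\{s\}$, write $\zeta=W+f\partial_s$, with $W$ tangent to the slice. Let $\bar f$ be the mean of $f$, and let $x$ be the mean of $|\nabla f|^2+|\nabla W|^2$. The Euler number of $\ker\eta$ on the slice is zero, and its curvature is $f$ plus the Jacobian of $\zeta$. Hence $x\ge2|\bar f|$. The first positive eigenvalues on functions and on vector fields of $S^2$ are $2$ and $1$, so that $x\ge1-\bar f^2$. Therefore $x\ge1/2$ and $\B(\zeta)\ge2\pi R$. For large $R$, the minimiser of Corollary \ref{cor:absolute} does not minimise among Sobolev fields. It cannot be obtained from the direct method in $W^{1,2}$.
\vspace{1mm}

\noindent{\bf Closed hyperbolic manifolds.} By Corollary \ref{cor:absolute}, every closed oriented hyperbolic three-manifold carries a harmonic almost contact structure. The Bochner formula in \cite[Section 5]{GM2} gives $\B(\zeta)\ge2\Vol(M)$, with equality only if $\nabla\zeta$ is symmetric and trace-free. In that case $\eta$ would be a harmonic form of unit length, so that $|\nabla\zeta|^2=2$. The leaves of $\ker\eta$ would then have principal curvatures $\pm1$. They would be flat by the Codazzi equation, and of curvature $-2$ by the Gauss equation, which is absurd. Since the infimum is attained, we conclude that
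\[
\inf\B>2\Vol(M).
\]

\end{document}
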